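\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mem}{\mathfrak{mem}}
\newcommand{\alt}{\mathfrak{alt}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NP}{\mathtt{NP}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dr}{\mathsf{r}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\ka}{\mathtt{a}}
\newcommand{\kb}{\mathtt{b}}
\newcommand{\kc}{\mathtt{c}}

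\title{Computing the Memory Requirements of $\omega$-Regular Conditions in Games without $\varepsilon$-Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to win games with a given $\omega$-regular condition when every transition produces a colour. The classical characterisations of general memory rely on uncoloured transitions, and can overestimate this quantity by an arbitrary amount. Our first contribution is an algorithm that computes the exact memory requirements of every stutter-invariant $\omega$-regular condition, in particular of every Muller condition, and determines those of an arbitrary $\omega$-regular condition up to a square. It applies both to finite games and to arbitrary ones. Our second contribution is that, for Muller conditions, this value is $\NP$-hard to compute and to approximate even from the Zielonka tree. Finally, we construct an $\omega$-regular condition that requires strictly less memory in finite games than in infinite ones. Thus the finite-to-infinite lift of Casares and Ohlmann fails without uncoloured transitions.
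\end{abstract}

\section{Introduction}

\subparagraph*{Games and memory.}
In a game on a coloured graph, Eve and Adam build an infinite path, and Eve wins if its sequence of colours belongs to a condition $W$. The \emph{memory requirements} of $W$ are the least number of states that suffices to implement a winning strategy in every game that Eve wins. In reactive synthesis, this number bounds the size of the controllers needed for a specification. Kopczy\'nski asked whether it can be computed for every $\omega$-regular condition \cite[Section~9.2]{Kop08}.

Positive answers are known for Muller conditions \cite{DJW97}, for safety conditions \cite{CFH14} and, through the work of Casares and Ohlmann \cite{CO25b}, for all $\omega$-regular conditions. These answers concern games that may contain \emph{$\ee$-transitions}, which produce no colour. Casares \cite{Cas22} showed that this matters: for every $n\geq2$, some Muller condition requires $n$ states with $\ee$-transitions and only $2$ without them. So these results only give an upper bound for \emph{$\ee$-free} games, although such games are a standard model (see for instance \cite{Kop08,BFRV23}). To our knowledge, no published algorithm computes the $\ee$-free value even for Muller conditions.

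\subparagraph*{Computing the memory of $\ee$-free games.}
We write $\mem(W)$ for the memory requirements of $W$ over $\ee$-free games, and $\mem^{\fin}(W)$ for those over finite $\ee$-free games. Our main result is the following.

\begin{theorem}\label{thm:main}
Given a deterministic parity automaton recognising $W$, one can compute a number $a$ such that
\[ a\;\leq\;\mem(W)\;\leq\;a^2+a. \]
If $W$ is stutter-invariant, then $\mem(W)=a$. The same statements hold for $\mem^{\fin}(W)$.
\end{theorem}

Stutter-invariant conditions include all Muller conditions and all properties written in linear temporal logic without the next operator. The number $a$ is the memory needed in games where Eve never moves twice in a row. We show that such games determine the memory of any condition up to a square. We then show that, in such games, it is enough to examine finitely many strategies, which only compare ordinal progress measures.

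With $\ee$-transitions, the memory of a Muller condition is read off its Zielonka tree in linear time \cite{DJW97}. Without them, it can be the chromatic number of an arbitrary graph, so no efficient formula exists unless $\mathtt{P}=\NP$ (Theorem~\ref{thm:muller}).

\subparagraph*{Finite and infinite games.}
Casares and Ohlmann \cite{CO25b} proved that, with $\ee$-transitions, an $\omega$-regular condition has the same memory requirements over finite and infinite games. Vandenhove had conjectured such a lift for arena-independent memories \cite[Conjecture~9.1.2]{Van23}. We show that it fails for general memory in $\ee$-free games: there is a prefix-independent $\omega$-regular condition with $\mem^{\fin}(W)<\mem(W)$ (Corollary~\ref{cor:lift}). In the construction, finite games correspond to periodic tilings of the plane and infinite games to arbitrary tilings. As a by-product, it shows that Theorem~\ref{thm:main} cannot be made exact for all conditions.

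\subparagraph*{Related work.}
For $\omega$-regular conditions, the case of one memory state is decidable in polynomial time, and depends neither on $\ee$-transitions nor on the finiteness of the games \cite{CO24}. Chromatic memories, which only read colours, are studied in \cite{Kop08,Cas22,BFRV23}. Universal graphs characterise memory with $\ee$-transitions, but not without them \cite{CO25a}.

The work closest to Theorem~\ref{thm:main} is \cite{CO25b}, which also extracts a finite object from a game built on ordinal signatures. That proof uses $\ee$-transitions to compare signatures, and these are not available here. Our use of Ramsey's theorem to obtain order-invariance follows \cite{NS95}, and the analysis of sequences of order constraints is in the spirit of \cite{DD07}. The reduction from graph colouring is inspired by \cite{Cas22}. Pointing towards a defect in a grid is a familiar device in distributed computing \cite{BBOS18}.

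\paragraph*{Organisation of this paper.}
Section~\ref{sec:defs} contains the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algo}, and the lower bound for Muller conditions in Section~\ref{sec:muller}. Section~\ref{sec:lift} separates finite games from infinite ones.

\section{Memory in games}\label{sec:defs}

\subsection{Conditions and games}

A \emph{condition} is a set $W\subseteq\Gamma^\omega$, where $\Gamma$ is a finite set of colours. It is \emph{prefix-independent} if membership is unaffected by adding or removing a finite prefix. It is \emph{stutter-invariant} if membership is unaffected by replacing each letter with a positive number of copies of itself. A \emph{Muller condition} $\F\subseteq\mathcal P(\Gamma)$ accepts a word if its set of colours occurring infinitely often is in $\F$. Parity automata are deterministic and have priorities on transitions. They accept if the largest priority seen infinitely often is even.

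A \emph{game} consists of a condition $W$, a directed graph $(V,E)$, a partition $V=V_E\uplus V_A$ into vertices of Eve and of Adam, a set $I\subseteq V$ of initial vertices, and a colouring $\gamma\colon E\to\Gamma$. The graph may be infinite and may have parallel edges. Every vertex has an outgoing edge, and the owner of the current vertex chooses the next edge. Eve \emph{wins} the game if she has a strategy under which every play from $I$ produces a word of $W$. We use freely that parity games on arbitrary graphs are positionally determined \cite{Zie98}.

\subsection{Memory structures}

Let $[k]=\{1,\dots,k\}$. A \emph{strategy of size $k$} consists of an initial state in $[k]$ for each vertex of $I$, an update function $[k]\times E\to[k]$, and a next-move function $V_E\times[k]\to E$. Its \emph{configurations} are the pairs $(v,m)$ of a vertex and a state that occur in plays following it. The update function reads edges, so states can be renamed separately at each vertex. Hence a strategy with at most $k$ configurations at each vertex can be implemented with size $k$.

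\begin{definition}
We let $\mem(W)$ be the least $k$ such that Eve has a winning strategy of size $k$ in every $W$-game that she wins. A game is \emph{alternating} if none of its edges has both ends in $V_E$. We define $\alt(W)$ in the same way over alternating games, and $\mem^{\fin}(W)$ and $\alt^{\fin}(W)$ by considering only finite games.
\end{definition}

If a parity automaton with $n$ states recognises $W$, all four numbers are at most $n$.

\begin{remark}
For prefix-independent conditions, games with one initial vertex give the same notion, since we may add a vertex of Adam with edges to $I$. For a Muller condition $\F$, the number $\mem(\F)$ is thus the one denoted $\mem_{\mathit{gen}}^{\ee\text{-}\mathrm{free}}(\F)$ in \cite{Cas22}.
\end{remark}

\section{Computing the memory requirements}\label{sec:algo}

In Section~\ref{sec:square} we compare $\mem$ with $\alt$. In Sections~\ref{sec:universal} and~\ref{sec:templates} we show that $\alt$ and $\alt^{\fin}$ are computable.

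\subsection{Alternating games determine the memory up to a square}\label{sec:square}

\begin{proposition}\label{prop:square}
Let $W$ be any condition for which $k=\alt(W)$ is finite. Then $k\leq\mem(W)\leq k^2+k$, and $\mem(W)=k$ if $W$ is stutter-invariant. If $W$ is $\omega$-regular, the same holds for $\alt^{\fin}$ and $\mem^{\fin}$.
\end{proposition}

\begin{proof}
The first inequality is clear. Let $\G$ be a game won by Eve.

Suppose first that $W$ is stutter-invariant. Replace each edge between vertices of Eve by two edges of the same colour, passing through a new vertex of Adam. The result is alternating, Eve wins it, and a winning strategy of size $k$ there yields one in $\G$.

In the general case, let $\G'$ be obtained by making two copies $v^1,v^2$ of each vertex $v$ of Eve. An edge towards $v$ leads to $v^2$ if it starts in a first copy, and to $v^1$ otherwise. The initial copies are first copies. Plays of $\G'$ correspond bijectively to plays of $\G$. Call the vertices $v^2$ \emph{inner}. They are not initial, they are only entered by moves of Eve, and no edge joins two of them.

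\emph{Step 1: Eve needs at most $k$ edges at each inner vertex.}
Let $S$ be the forest of finite plays of $\G'$ that follow some winning strategy. Identify all the nodes of $S$ lying over the same inner vertex, keeping all their edges. Give these merged vertices to Eve and all other nodes to Adam. This is an alternating game, which Eve wins by following the paths of $S$. A winning strategy of size $k$ in it uses at most $k$ edges at each merged vertex, and it projects to a winning strategy in $\G'$. So we may delete edges of $\G'$ until each inner vertex has at most $k$, and Eve still wins.

\emph{Step 2: these choices can be made one move earlier.}
Replace each inner vertex $w$, with remaining edges $e_1,\dots,e_j$, by vertices $w_1,\dots,w_j$ of Adam, where $w_i$ has the single edge $e_i$. Replace each edge into $w$ by one edge into each $w_i$. These edges start in vertices of Eve, so she still wins. The new game is alternating, so she has a winning strategy of size $k$. Read in $\G$, this strategy has at most $k$ configurations at each vertex of Adam, and at most $k+k\cdot k$ at each vertex of Eve.

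If $\G$ is finite and $W$ is $\omega$-regular, take for $S$ the finite graph of configurations of a finite-memory winning strategy. All the games above are then finite.
\end{proof}

\subsection{A universal alternating game}\label{sec:universal}

Fix a parity automaton $\A$ recognising $W$, with states $Q$, initial state $q_0$ and priorities below $2d$. We write $q\cdot a$ for the successor of $q$ under $a$.

For an ordinal $\lambda$, a \emph{signature} is a tuple $s=(s_{2d-1},\dots,s_3,s_1)\in\lambda^d$. We write $s\rhd_p s'$ if the restriction of $s$ to indices $\geq p$ is lexicographically at least that of $s'$, and strictly greater when $p$ is odd.

\begin{proposition}[\cite{SE89,Wal96}]\label{prop:sig}
If $s^0\rhd_{p_0}s^1\rhd_{p_1}\cdots$, then $p_0p_1\cdots$ satisfies the parity condition. Conversely, in a parity game the vertices won by Eve can be labelled with signatures as follows. Every edge from such a vertex of Adam, and some edge from each such vertex of Eve, leads to a labelled vertex and satisfies $\rhd_p$, where $p$ is its priority. In a finite game, $\lambda$ can be taken finite.
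\end{proposition}

A \emph{profile} is a partial map $f$ from $Q$ to signatures. For $q\in\dom f$, we write $f\to_{q,a}g$ if $q\cdot a\in\dom g$ and $f(q)\rhd_p g(q\cdot a)$, where $p$ is the priority of this transition of $\A$.

\begin{definition}
The alternating game $\U_\lambda$ is defined as follows.
\begin{itemize}
\item The vertices of Adam are the profiles.
\item The vertices of Eve are the tuples $\big(f,(a_q,g_q)_{q\in\dom f}\big)$ with $\dom f\neq\emptyset$ and $f\to_{q,a_q}g_q$ for all $q\in\dom f$. Such a vertex has profile $f$. For each $q\in\dom f$, it has an edge of \emph{index} $q$ and colour $a_q$ to the vertex $g_q$ of Adam.
\item A vertex $f$ of Adam has an edge of colour $a$ to every vertex whose profile $g$ satisfies $f\to_{q,a}g$ for all $q\in\dom f$.
\item A vertex is initial if its profile is defined at $q_0$.
\end{itemize}
As an exception to our conventions, a vertex of Adam may have no outgoing edge. A play reaching it is won by Eve.
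\end{definition}

By Proposition~\ref{prop:sig}, Eve wins $\U_\lambda$ by taking the edge of index $q$ whenever $\A$ is in state $q$.

\begin{lemma}\label{lem:universal}
We have $\alt(W)\leq k$ if and only if Eve has a winning strategy of size $k$ in $\U_\lambda$ for every ordinal $\lambda$. The same holds for $\alt^{\fin}(W)$ and finite $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\alt(W)\leq k$. Where Eve can force a dead end in $\U_\lambda$, she does so positionally. The other vertices form an ordinary alternating game in which she keeps all her edges. She wins it, so size $k$ suffices.

Conversely, let $\G$ be an alternating game won by Eve. Apply Proposition~\ref{prop:sig} to its product with $\A$, and let $f_v(q)$ be the signature of $(v,q)$ when this position is winning. Consider the vertices $v$ with $\dom f_v\neq\emptyset$.

If $v$ belongs to Adam, map it to $f_v$. If it belongs to Eve, choose for each $q\in\dom f_v$ an edge from $v$ to some $v_q$, of colour $a_q$, with $f_v\to_{q,a_q}f_{v_q}$. Map $v$ to $\big(f_v,(a_q,f_{v_q})_q\big)$. Since $\G$ is alternating, $v_q$ belongs to Adam and is mapped to $f_{v_q}$.

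Initial vertices are mapped to initial vertices, and edges of Adam to edges of the same colour. Every edge from the image of a vertex of Eve lifts to $\G$. So a winning strategy of size $k$ in $\U_\lambda$ pulls back to $\G$. Both directions preserve finiteness.
\end{proof}

\subsection{Templates}\label{sec:templates}

A vertex of $\U_\lambda$ consists of a tuple of at most $n=d|Q|(|Q|+1)$ ordinals and of finite data: its owner, the domains and the letters. Its \emph{type} is this finite data together with the relations $<$ and $=$ between its ordinals. The type of an edge consists of the finite data of both ends, its colour, its index if it has one, and the relations $<$ and $=$ between all the ordinals of both ends. Being a vertex, an initial vertex or an edge depends only on the type. There are finitely many types, and we can list them.

A \emph{template} of size $k$ gives an initial state for each type of initial vertex, an index for each state and each type of vertex of Eve, and an update $[k]\to[k]$ for each type of edge. There are finitely many templates of size $k$, and each defines a strategy in every $\U_\lambda$.

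We use the Erd\H{o}s--Rado theorem \cite{ER56} in the following form. For every $n$ there is an ordinal $\lambda$ such that every finite colouring of the $2n$-element subsets of $\lambda$ has a homogeneous set of order type $\omega_1$.

\begin{lemma}\label{lem:template}
We have $\alt(W)\leq k$ if and only if some template of size $k$ wins $\U_{\omega_1}$. We have $\alt^{\fin}(W)\leq k$ if and only if some template of size $k$ wins $\U_\lambda$ for all finite $\lambda$.
\end{lemma}

\begin{proof}
A play of $\U_\lambda$ involves countably many ordinals, so it has an order-isomorphic copy in $\U_{\omega_1}$. A template that wins $\U_{\omega_1}$ therefore wins every $\U_\lambda$. Both ``if'' directions now follow from Lemma~\ref{lem:universal}.

Conversely, take a winning strategy of size $k$ in $\U_\lambda$. Each set $Y\subseteq\lambda$ of size $2n$ defines a template: instantiate a type having $j$ distinct ordinals with the $j$ least elements of $Y$, and record what the strategy does there. Colour $Y$ by this template. For $\lambda$ large enough, there is a homogeneous set $H$ of order type $\omega_1$, of some colour $\tau$.

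Any at most $2n$ elements of $H$ form an initial segment of a $2n$-element subset of $H$. So the strategy agrees with $\tau$ on all vertices and edges whose ordinals lie in $H$. These vertices form a copy of $\U_{\omega_1}$, and no edge of Eve leaves this copy. Hence $\tau$ wins $\U_{\omega_1}$.

In the finite case, the finite Ramsey theorem gives a homogeneous set of size $\ell+2n$ for any $\ell$. Its first $\ell$ elements give a template winning $\U_\ell$. One template occurs for infinitely many $\ell$, and it then wins for all $\ell$.
\end{proof}

\begin{lemma}\label{lem:check}
It is decidable whether a given template wins $\U_{\omega_1}$, and whether it wins $\U_\lambda$ for all finite $\lambda$.
\end{lemma}

\begin{proof}
An \emph{abstract play} is a sequence of edge types and memory states that starts in an initial type, obeys the template, and in which consecutive edge types agree on their common vertex. Its \emph{constraint graph} has a node for each ordinal coordinate of each vertex in the sequence. For nodes $x,y$ of the same vertex or of consecutive vertices, there is an arc $x\to y$ if the types say that $x\geq y$. The arc is \emph{strict} if they say that $x>y$.

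An infinite abstract play comes from a play of $\U_{\omega_1}$ if and only if no path in its constraint graph has infinitely many strict arcs. Necessity is clear. For sufficiency, declare $y$ below $x$ if some path from $x$ to $y$ contains a strict arc. This is a well-founded relation on a countable set. Its rank function takes values in $\omega_1$, does not increase along arcs, and decreases along strict arcs. Each type compares all its coordinates, so the ranks realise the types exactly.

A path with infinitely many strict arcs exists if and only if there is a non-empty set $Y$ of nodes from each of which a path containing a strict arc leads to $Y$. Each position of the play carries at most $n$ nodes, so this can be expressed in monadic second-order logic on the abstract play. The same is true of the statement that its colours form a word outside $W$. The existence of a losing play is therefore decidable by B\"uchi's theorem \cite{Buc62}.

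If $\lambda$ is finite and there is a losing play, then there is a losing lasso. This is a finite play whose last position has the same vertex, memory state and state of $\A$ as a marked earlier position, the largest priority in between being odd. Given an abstract lasso, identify the corresponding nodes of these two positions in its constraint graph. As above, the lasso is realised for some finite $\lambda$ if and only if no cycle contains a strict arc. This is a monadic second-order property of finite words, so its satisfiability is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:template} and~\ref{lem:check}, we can compute $\alt(W)$ and $\alt^{\fin}(W)$ by trying all templates of size at most $|Q|$. Proposition~\ref{prop:square} gives the result.
\end{proof}

\section{The memory requirements of Muller conditions are NP-hard to compute}\label{sec:muller}

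Let $H=(N,L)$ be a simple undirected graph with chromatic number $\chi(H)\geq3$. We use its vertices and edges as colours. For $x\in N$, let $B_x=\{x\}\cup\{\ell\in L: x\in\ell\}$. The Muller condition $\F_H$ rejects a set $A$ if and only if $x\in A\subseteq B_x$ for some $x\in N$.

The Zielonka tree of a Muller condition has root $\Gamma$, and the children of a node are its maximal non-empty subsets of opposite acceptance status. For $\F_H$, the root is accepting and its children are the sets $B_x$. The only possible child of $B_x$ is the leaf $B_x\setminus\{x\}$. So the tree has at most $2|N|+1$ nodes, and the formula of \cite{DJW97} gives memory $|N|$ with $\ee$-transitions.

\begin{lemma}\label{lem:chromatic}
$\mem(\F_H)=\mem^{\fin}(\F_H)=\chi(H)$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Take an initial vertex $J$ of Adam with, for each $\ell\in L$, an edge of colour $\ell$ to a vertex $z_\ell$ of Eve. From $z_\ell$, two edges lead back to $J$, coloured by the two ends of $\ell$. Eve wins by never choosing the same colour twice in a row.

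Fix a winning strategy of size $k$. For each $x\in N$, there is a configuration $(J,m_x)$ from which Eve answers no $\ell\ni x$ with $x$. Otherwise Adam could always obtain this answer, and he would win. If $\ell=\{x,y\}$, her answers to $\ell$ from $m_x$ and from $m_y$ differ. So $x\mapsto m_x$ is a proper colouring, and $k\geq\chi(H)$.

\emph{Upper bound.} The condition is recognised, from any initial state, by an automaton whose state is the last colour from $N$ that was read. In state $x$, colours outside $B_x$ have priority $2$, the colour $x$ has priority $1$, and the others have priority $0$. Restrict a given game to the vertices won by Eve. Let $\sigma$ be a positional strategy winning from every position of the product with this automaton. Fix a proper colouring $\kappa\colon N\to[\chi(H)]$ and an edge $e_v$ from each vertex $v$ of Eve.

On entering a vertex, Eve has a guess $x\in N$, initially arbitrary, of which she stores only a part.
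\begin{itemize}
\item At a vertex of Adam she stores $\kappa(x)$.
\item At her own vertex $v$, if $\gamma(e_v)\in B_x$ she stores $x$ and plays $\sigma(v,x)$. Otherwise she stores a blank and plays $e_v$.
\end{itemize}
A colour belongs to at most two sets $B_x$, so this uses at most $\max(\chi(H),3)=\chi(H)$ states. After a colour $y\in N$, the next guess is $y$. After a colour $\ell\in L$, it is the stored vertex if there is one, or the end of $\ell$ with the stored value of $\kappa$ if there is one, and it is arbitrary otherwise.

Suppose that a play is losing. Then, for some $x$, the colour $x$ occurs infinitely often and eventually all colours lie in $B_x$. After a late occurrence of $x$, the guess remains $x$ forever. Indeed, $\kappa$ is proper, and a blank would make Eve play a colour outside $B_x$. From then on the play follows $\sigma$ in the product, so it is winning. This is a contradiction.
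\end{proof}

Deciding $3$-colourability is $\NP$-hard, and so is approximating the chromatic number of $n$-vertex graphs within $n^{1-\delta}$, for every $\delta>0$ \cite{Zuc07}. Adding a disjoint triangle ensures that $\chi(H)\geq3$. We obtain the following.

\begin{theorem}\label{thm:muller}
The numbers $\mem(\F)$ and $\mem^{\fin}(\F)$ are computable for every Muller condition $\F$. Given a Zielonka tree with $n$ nodes, it is $\NP$-hard to decide whether they are at most $3$, and to approximate them within $n^{1-\delta}$ for any fixed $\delta>0$.
\end{theorem}

\section{Infinite games can require more memory than finite ones}\label{sec:lift}

A \emph{domino system} $\D$ is a finite set $T$ of tiles with two relations $R_\dr,R_\du\subseteq T\times T$, for the directions right and up. A \emph{tiling} is a map $t\colon\mathbb Z^2\to T$ such that $(t(x,y),t(x+1,y))\in R_\dr$ and $(t(x,y),t(x,y+1))\in R_\du$ for all $x,y$. It is \emph{periodic} if it is invariant under the translations $(n,0)$ and $(0,n)$ for some $n\geq1$. By recording $x+2y \bmod 3$ in the tiles, we may assume that $R_\dr\cap R_\du=\emptyset$.

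\begin{theorem}\label{thm:tiling}
From a domino system $\D$ one can compute a parity automaton recognising a prefix-independent condition $W_\D$ such that:
\begin{enumerate}
\item $\mem^{\fin}(W_\D)\leq396$ if and only if $\D$ has no periodic tiling;
\item $\mem(W_\D)\leq396$ if and only if $\D$ has no tiling.
\end{enumerate}
\end{theorem}

Some domino systems have tilings but no periodic ones, and the existence of a tiling is undecidable \cite{Ber66}. The existence of a periodic tiling is also undecidable \cite{GK72}.

\begin{corollary}\label{cor:lift}
There is a prefix-independent $\omega$-regular condition $W$ with $\mem^{\fin}(W)<\mem(W)$. Moreover, no algorithm computes $\mem$, or $\mem^{\fin}$, exactly on all $\omega$-regular conditions.
\end{corollary}

We first define a routing problem that is solvable exactly in the absence of grids. We then encode it in \emph{state-coloured} games, in which the vertices carry the colours instead of the edges; strategies are defined as before. Section~\ref{sec:transfer} returns to coloured edges.

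\subsection{Routings}

A \emph{network} is a set with two partial maps $v\mapsto v\cdot\dr$ and $v\mapsto v\cdot\du$. A subset is \emph{closed} if it is stable under both maps. A \emph{grid} is a non-empty closed subset on which the maps are total and commute.

Let $X=\{0,1,\#,\diamond\}$. A \emph{route} is a word of $\{\dr,\du\}^*X$. Put $P=\{0,1\}$, $\Omega=\{\dr,\du\}^*\#$ and $\Omega^+=\{\dr,\du\}^+\#$. The eight \emph{requests} are the following sets of routes:
\begin{gather*}
K_1=P,\qquad K_2=\dr P,\qquad K_3=\du P,\\
K_4=\dr\du P\cup\{\dr\diamond\},\qquad K_5=\du\dr P\cup\{\du\diamond\},\qquad K_6=\Omega,\\
K_7=\{\dr\du0,\du\dr0\}\cup\Omega^+,\qquad K_8=\{\dr\du1,\du\dr1\}\cup\Omega^+.
\end{gather*}
Let $\K$ be the family of non-empty quotients $w^{-1}K_i$ with $w\in\{\dr,\du\}^*$. Besides the requests, it contains $\du P\cup\{\diamond\}$, $\dr P\cup\{\diamond\}$, and $\{\rho\}\cup\Omega$ for $\rho\in P\cup\dr P\cup\du P$. So $|\K|=16$, and every member of $\K$ includes a request.

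\begin{definition}
A \emph{routing} of a network assigns to each vertex $v$ a set $\mathcal R(v)$ of at most six routes that meets every request. Whenever $d\rho\in\mathcal R(v)$ with $d\in\{\dr,\du\}$, we require that $\rho\in\mathcal R(v\cdot d)$ if $v\cdot d$ is defined, and that $\rho\in X$ otherwise.
\end{definition}

\begin{lemma}\label{lem:routing}
A network has a routing if and only if it contains no grid.
\end{lemma}

\begin{proof}
Suppose that a grid has a routing. The sets $K_1,\dots,K_6$ are disjoint, so $\mathcal R(v)$ consists of exactly one route from each. In particular $\diamond$ is never used, so neither are $\dr\diamond$ and $\du\diamond$. The routes of $v$ in $K_4$ and $K_5$ are therefore $\dr\du c$ and $\du\dr c$, where $c$ is the route in $K_1$ of the vertex $v\cdot\dr\du=v\cdot\du\dr$. Following a route of $K_6$ to its end, we find a vertex $v$ with $\#\in\mathcal R(v)$. Then $\mathcal R(v)$ has no route in $\Omega^+$, so it misses $K_7$ or $K_8$. This is a contradiction.

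Conversely, suppose that there is no grid. Given a colouring $\theta$ of the vertices with $0$ and $1$, call $v$ \emph{terminal} if one of its two successors is undefined, or if $v\cdot\dr\du$ and $v\cdot\du\dr$ are defined and have different colours. We claim that, for some $\theta$, every vertex reaches a terminal one.

By Zorn's lemma, take a maximal colouring of a closed set $C$ with this property on $C$. If every vertex outside $C$ reaches $C$ or a vertex with an undefined successor, we colour the rest arbitrarily. Otherwise, some vertex reaches a countable closed set $C'$, disjoint from $C$, on which both maps are total. For $w\in C'$, let $\Pi(w)$ be the set of pairs $\{x\cdot\dr\du,\,x\cdot\du\dr\}$ with $x$ reachable from $w$ and $x\cdot\dr\du\neq x\cdot\du\dr$. It is non-empty, as there is no grid.
\begin{itemize}
\item If some $\Pi(w)$ is finite, choose $w$ with $|\Pi(w)|$ minimal. All vertices reachable from $w$ have the same set of pairs. Colour these vertices so that one of the pairs receives two colours.
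\item Otherwise, enumerate $C'$ and treat its vertices $w$ in turn. Only finitely many vertices are coloured at each stage, so some pair of $\Pi(w)$ has an uncoloured element. Give this pair two colours. At the end, colour the rest of $C'$ arbitrarily.
\end{itemize}
Both cases contradict maximality, which proves the claim.

We let $\mathcal R(v)$ consist of the following six routes.
\begin{itemize}
\item The route $\theta(v)$.
\item For $d\in\{\dr,\du\}$, the route $\rho_d(v)=d\,\theta(v\cdot d)$, or $\rho_d(v)=d0$ if $v\cdot d$ is undefined.
\item For $dd'\in\{\dr\du,\du\dr\}$, the route $d\,\rho_{d'}(v\cdot d)$, or $d\diamond$ if $v\cdot d$ is undefined.
\item A route $\pi(v)$. It is $d\#$ if some $v\cdot d$ is undefined, and $\#$ if $v$ is any other terminal vertex. Otherwise it is $d\,\pi(v\cdot d)$, where $v\cdot d$ is closer than $v$ to a terminal vertex.
\end{itemize}
These routes satisfy the requirement on suffixes and meet $K_1,\dots,K_6$. If $\pi(v)\neq\#$, then $\pi(v)$ lies in $K_7$ and $K_8$. If $\pi(v)=\#$, then the two routes of the third item end with different letters of $P$, so one lies in $K_7$ and the other in $K_8$.
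\end{proof}

\subsection{The condition}

Let $\star$ be a new letter and let $\B=X\cup\dr X\cup\du X\cup\{\star\}$, a set of $13$ words. An \emph{order} is a pair $(\rho,j)\in\B\times[30]$, so there are $390$ orders. The set $\Gamma$ has three sorts of colours:
\begin{itemize}
\item the \emph{start colours}, which are the requests and the orders;
\item the tiles;
\item the \emph{end colours} $(e,j)\in(X\cup\{\star\})\times[30]$.
\end{itemize}
We take these three sets to be disjoint. A \emph{round} is a word $s\,t_0\cdots t_n\,(e,j)$, where $s$ is a start colour, $n\geq0$, and $(t_{i-1},t_i)\in R_{d_i}$ for some directions $d_i$. These directions are unique, and we put $w=d_1\cdots d_n$. The round is \emph{correct} if it has one of the following \emph{kinds}:
\begin{itemize}
\item kind $\ka$: $s$ is a request and $we\in s$;
\item kind $\kb$: $s$ is a request, $w^{-1}s\neq\emptyset$ and $e=\star$;
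\item kind $\kc$: $s$ is the order $(we,j)$.
\end{itemize}
Let $W^\circ$ be the set of words made of an end colour followed by infinitely many correct rounds, whose sequence of kinds has infinitely many factors $\ka\kb$, $\ka\kc$ or $\kc\kc$. Let $W=\Gamma^*W^\circ$. This condition is $\omega$-regular and prefix-independent.

The orders serve the following purpose. At a vertex where Eve can obey all of them, they occupy $390$ states and leave six for a routing. If a game withholds one of the $13$ options, then $30$ states are freed, and these let her remember the request exactly.

\subsection{A tiling forces more than 396 states}

\begin{lemma}\label{lem:lower}
If $\D$ has a tiling, there is a state-coloured $W$-game that Eve wins, but not with a strategy of size $396$. If $\D$ has a periodic tiling, this game can be taken finite.
\end{lemma}

\begin{proof}
Let $N$ be the grid $\mathbb Z^2$, or a finite torus in the periodic case. Its vertices belong to Eve and are coloured by the tiling. Add one vertex of Adam for each start colour and each end colour. The end vertices are initial and lead to all start vertices. The start vertices lead to all of $N$. Each $v\in N$ leads to $v\cdot\dr$, to $v\cdot\du$ and to all end vertices.

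Eve wins as follows. She obeys every order. She answers a request with $\star$ at once if the previous round had kind $\ka$, and with one of its routes otherwise. If kind $\ka$ occurs infinitely often, so does $\ka\kb$ or $\ka\kc$. If not, eventually all rounds have kind $\kc$.

Suppose that she has a winning strategy of size $396$. Call a configuration at an end vertex a \emph{hub}. From a hub, Adam chooses a start colour and a vertex of $N$. The strategy then determines a round, which must be finite, and the next hub. There is a hub from which Adam can never obtain an incorrect round, since otherwise he could obtain infinitely many. From now on we only consider hubs reachable from this one. A hub is \emph{shy} if no round played from it has kind $\kb$.

\emph{For each order $s$ and each $v\in N$, some round starting with $s$ at $v$ ends in a shy hub.} Otherwise Adam alternates such a round with a round of kind $\kb$. The kinds are then $(\kc\kb)^\omega$, and he wins.

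\emph{There is a shy hub $h$ from which every round starting with a request ends in a hub that is not shy.} Otherwise Adam can stay among shy hubs forever using requests. The kinds are then $\ka^\omega$, and he wins.

A configuration at $v\in N$ determines the rest of the round and the next hub. By the first claim, at least $390$ configurations at $v$ lead to shy hubs, since different orders have different continuations. So at most six lead to other hubs.

Consider the configurations at $v$ that occur in rounds played from $h$ and starting with a request. Let $\mathcal R(v)$ be the set of routes that they go on to follow. These rounds have kind $\ka$ and end in hubs that are not shy, so $|\mathcal R(v)|\leq6$. The set $\mathcal R(v)$ meets every request, because Adam may start a round at $v$. If $d\rho\in\mathcal R(v)$, the next configuration of the same round shows that $\rho\in\mathcal R(v\cdot d)$. So the grid $N$ has a routing, contradicting Lemma~\ref{lem:routing}.
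\end{proof}

\subsection{Without a tiling, 396 states suffice}

In this subsection and the next, we assume either that $\D$ has no tiling, or that $\D$ has no periodic tiling and all games are finite.

\begin{lemma}\label{lem:core}
In a state-coloured game, let $Z$ be the set of vertices from which Eve wins for $W^\circ$. She has a strategy of size $396$ that wins for $W^\circ$ from all of $Z$.
\end{lemma}

\begin{proof}
We track $W^\circ$ by attaching a \emph{status} to the current vertex. At an end vertex, the status is the kind of the last round, initially $\kb$. At a start or tile vertex, it has one of two forms:
\begin{itemize}
\item an order, describing what remains to be done in this round;
\item a pair $(K,p)$, where $K\in\K$ is the quotient of the current request by the directions taken so far, and the bit $p$ says whether the previous round had kind $\ka$.
\end{itemize}
This gives a B\"uchi game on pairs of a vertex and a status. A move that makes the round incorrect loses. A move is accepting if it completes a round of kind $\kb$ with $p$ true, or starts an order after a round of kind $\ka$ or $\kc$. Fix a positional strategy $\sigma$ winning from all winning positions. An end vertex is winning with one status if and only if it is winning with all three, that is, if and only if it lies in $Z$.

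\emph{The network.} An order is \emph{open} at a tile vertex $v$ if $v$ is winning with this status. A word $\rho\in\B$ is open at $v$ if $(\rho,j)$ is open for some $j$. A \emph{gate} is a tile vertex at which all $13$ words are open. Gates belong to Eve, since both $0$ and $1$ are open there.

If a gate $v$ has an edge to a gate whose tile is related to its own by $R_d$, choose one such gate as $v\cdot d$. This makes the gates into a network. Suppose that $v$ lies in a grid of this network. Then the colours of the vertices $v\cdot\dr^x\du^y$ tile a quadrant, so $\D$ has a tiling by compactness. If the game is finite, choose $n\geq1$ such that $\dr^n$ and $\du^n$ act idempotently on the grid. Both fix $v\cdot\dr^n\du^n$, which yields a periodic tiling. By our assumption there is thus no grid, and Lemma~\ref{lem:routing} gives a routing $\mathcal R$.

\emph{The strategy.} Eve stores the status and follows $\sigma$, with one exception. When she would enter a gate $v$ with status $(K,p)$, she \emph{switches} as follows.
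\begin{enumerate}
\item If $p$ is true, she stores instead an order $(\star,j)$ that is open at $v$, and continues with $\sigma$.
\item If $p$ is false, she stores instead a \emph{commitment} to a route in $\mathcal R(v)\cap K$. Such a route exists because $K$ includes a request.
\end{enumerate}
Suppose that she is committed to $d\rho$ at a gate $v$. If $v\cdot d$ is defined, she moves there and commits to $\rho\in\mathcal R(v\cdot d)$. Otherwise $\rho\in X$ and $d\rho$ is open at $v$. She then moves in direction $d$ to a tile vertex where $\rho$ is open, and commits to $\rho$. This vertex is not a gate, since $v\cdot d$ is undefined.

Finally, a commitment to $e\in X$ is only held at vertices where $e$ is open. There she can ensure that the next vertex lies in $Z$ and has a colour $(e,j)$. She does so and stores the status $\ka$. Note that every stored status is winning at its vertex.

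\emph{Its size.} A gate carries at most $390$ orders and $6$ commitments. Any other tile vertex carries at most $360$ open orders, $32$ pairs $(K,p)$ and $4$ commitments. Both totals are $396$. Start and end vertices carry at most three statuses.

\emph{It is winning.} A round with a switch of the first sort is finite and has kind $\kb$. A round with a switch of the second sort is finite and has kind $\ka$. In other rounds the play follows $\sigma$, so no incorrect move is made. The kind stored at an end vertex is the true one, except that $\kc$ replaces $\kb$ after a switch of the first sort. In particular, the bit $p$ is always right.

If there are finitely many switches, the play eventually follows $\sigma$ with the true status, and it is in $W^\circ$. Each switch of the first sort produces a factor $\ka\kb$. Each switch of the second sort, except possibly one in the first round, produces a round of kind $\ka$ after a round of another kind. So infinitely many switches give infinitely many factors $\ka\kb$ or $\ka\kc$.
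\end{proof}

The passage from $W^\circ$ to $W$ uses a standard exhaustion argument (compare \cite{Zie98,Kop08}).

\begin{lemma}\label{lem:upper}
Eve has a winning strategy of size $396$ in every state-coloured $W$-game that she wins.
\end{lemma}

\begin{proof}
We first show that, if Eve wins for $W$ from some vertex, then $Z\neq\emptyset$. Otherwise, by determinacy, Adam has from each end vertex a strategy avoiding $W^\circ$. He follows it until an incorrect move is made, and starts again at the next end vertex. Suppose that the resulting play is in $W$. It has infinitely many end vertices, and all sufficiently late suffixes starting at one are in $W^\circ$. So some attempt of Adam is never abandoned. The word read from its beginning consists of correct rounds and has a suffix in $W^\circ$. It is therefore in $W^\circ$, a contradiction.

Now restrict the given game to the vertices won by Eve. Consider partial strategies defined on a set $U$ of vertices, with between $1$ and $396$ configurations at each vertex of $U$, such that all plays from these configurations stay in $U$ and are winning. By Zorn's lemma there is one that cannot be extended to further vertices.

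Suppose that $U\neq V$. Outside $U$, no vertex of Eve has an edge into $U$, and no vertex of Adam has all its edges into $U$, since such a vertex could be added. So $V\setminus U$ is a game in which Eve keeps all her edges and wins from every vertex. Its set $Z$ is non-empty, and we add the configurations given by Lemma~\ref{lem:core}. If Adam moves into $U$, Eve continues from any configuration there. By prefix-independence this is a larger partial strategy, a contradiction.
\end{proof}

\subsection{From coloured states to coloured transitions}\label{sec:transfer}

A word $(c_0,c_0')(c_1,c_1')\cdots$ over $\Gamma\times\Gamma$ has a \emph{mismatch} at $i\geq1$ if $c_i\neq c_{i-1}'$. Let $W_\D$ be the set of words that have infinitely many mismatches or satisfy $c_0c_1\cdots\in W$. This condition is prefix-independent, and a parity automaton for it can be computed from $\D$.

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
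In the game of Lemma~\ref{lem:lower}, colour each edge by the pair of colours of its ends. No mismatch can occur, so this gives both ``only if'' directions.

For the converse, let $\G$ be a $W_\D$-game, restricted to the vertices won by Eve. A \emph{position} is a pair $(v,c)\in V\times\Gamma$. An edge from $v$ to $v'$ of colour $(c_1,c_2)$ leads from $(v,c)$ to $(v',c_2)$, and is a mismatch if $c\neq c_1$. Let $A$ be the set of positions from which Eve can force a mismatch, and fix a positional strategy doing so.

The positions outside $A$, with the edges between them that are not mismatches, form a state-coloured game $\G'$ in which $(v,c)$ has colour $c$. In $\G'$, Eve keeps all her edges and Adam keeps at least one at each position. So she wins for $W$ from every position, by copying her strategy in $\G$. Lemma~\ref{lem:upper} gives a strategy $\tau$ of size $396$ winning from all positions of $\G'$.

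We define a strategy in $\G$. Suppose that a vertex of Eve has two outgoing edges with different first components. All its positions then lie in $A$. She uses two states there, set by the incoming edge, to choose an edge that is a mismatch.

At any other vertex $v$ of Eve, all edges have the same first component $c$, and she acts as if the position were $(v,c)$. She follows the fixed positional strategy if $(v,c)\in A$, and $\tau$ otherwise. If her state does not form a configuration of $\tau$ with this position, she moves arbitrarily.

To update her state, she regards an edge of colour $(c_1,c_2)$ from $v$ to $v'$ as a move from $(v,c_1)$ to $(v',c_2)$. If this is a move of $\G'$ from a configuration of $\tau$, she updates as $\tau$ does. Otherwise, if $(v',c_2)\notin A$, she takes the state of any configuration of $\tau$ at $(v',c_2)$.

Consider a play with finitely many mismatches. After the last one, it never visits $A$, since Eve would force another. So it stays in $\G'$, and after one more move it follows $\tau$ from a configuration. Hence it is in $W_\D$.
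\end{proof}

\section{Conclusions and open questions}

We have shown that the memory requirements in $\ee$-free games can be computed exactly for Muller conditions and, more generally, for stutter-invariant $\omega$-regular conditions. For all other $\omega$-regular conditions they can be computed up to a square. Two features of the theory with $\ee$-transitions are lost: the Zielonka tree no longer gives the value efficiently, and finite games no longer determine it.

Several questions remain. We have not determined the exact complexity of the problem for Muller conditions, and we do not know whether the exponent $2$ in Theorem~\ref{thm:main} can be lowered. The constant $396$ has not been optimised. Since the finite-to-infinite lift holds for one memory state \cite{CO24}, it is natural to ask whether it holds for two. We also leave open whether it holds for all Muller conditions, or for all $\omega$-regular conditions over alternating games.

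\begin{thebibliography}{BFRV23}
\small
\bibitem[BBOS18]{BBOS18} A.~Balliu, S.~Brandt, D.~Olivetti and J.~Suomela. Almost global problems in the LOCAL model. In \emph{DISC}, 2018.
\bibitem[Ber66]{Ber66} R.~Berger. The undecidability of the domino problem. \emph{Memoirs of the AMS}, 66, 1966.
\bibitem[BFRV23]{BFRV23} P.~Bouyer, N.~Fijalkow, M.~Randour and P.~Vandenhove. How to play optimally for regular objectives? In \emph{ICALP}, 2023.
\bibitem[B\"uc62]{Buc62} J.~R.~B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, 1962.
\bibitem[Cas22]{Cas22} A.~Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. In \emph{CSL}, 2022. arXiv:2105.12009.
\bibitem[CFH14]{CFH14} T.~Colcombet, N.~Fijalkow and F.~Horn. Playing safe. In \emph{FSTTCS}, 2014.
\bibitem[CO24]{CO24} A.~Casares and P.~Ohlmann. Positional $\omega$-regular languages. In \emph{LICS}, 2024.
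\bibitem[CO25a]{CO25a} A.~Casares and P.~Ohlmann. Characterising memory in infinite games. \emph{Logical Methods in Computer Science}, 21(1), 2025.
\bibitem[CO25b]{CO25b} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and BC($\Sigma^0_2$) objectives. In \emph{ICALP}, 2025. Extended version: arXiv:2502.05840.
\bibitem[DD07]{DD07} S.~Demri and D.~D'Souza. An automata-theoretic approach to constraint LTL. \emph{Information and Computation}, 205(3), 2007.
\bibitem[DJW97]{DJW97} S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.
\bibitem[ER56]{ER56} P.~Erd\H{o}s and R.~Rado. A partition calculus in set theory. \emph{Bulletin of the AMS}, 62, 1956.
\bibitem[GK72]{GK72} Yu.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal}, 13, 1972.
\bibitem[Kop08]{Kop08} E.~Kopczy\'nski. \emph{Half-positional determinacy of infinite games}. PhD thesis, University of Warsaw, 2008.
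\bibitem[NS95]{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM Journal on Computing}, 24(6), 1995.
\bibitem[SE89]{SE89} R.~S.~Streett and E.~A.~Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Information and Computation}, 81(3), 1989.
\bibitem[Van23]{Van23} P.~Vandenhove. \emph{Strategy complexity of zero-sum games on graphs}. PhD thesis, Universit\'e de Mons and Universit\'e Paris-Saclay, 2023.
\bibitem[Wal96]{Wal96} I.~Walukiewicz. Pushdown processes: games and model checking. In \emph{CAV}, 1996.
\bibitem[Zie98]{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200, 1998.
\bibitem[Zuc07]{Zuc07} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.
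\end{thebibliography}

\end{document}
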